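\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title{Symplectic cones of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{set}[thm]{Setting}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\begin{abstract}
We study a question going back to Namikawa: does a normal affine cone whose smooth locus carries a symplectic form of positive weight always have symplectic singularities in the sense of Beauville? We prove that it does if the cone has dimension $2n$ and a torus of rank at least $n-1$ acts faithfully on it, preserving the form and the grading. This covers every four-dimensional cone with a symplectic $\C^*$-symmetry, and it gives a criterion for a projective contact variety to have rational singularities. We also show that the statement is false in every positive characteristic. For complex cones with less symmetry we leave the question open.
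\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Beauville's definition of a symplectic singularity \cite{Bea00} has two parts. The smooth locus of a normal variety must carry a symplectic form, and this form must stay regular on a resolution. The second part is equivalent to the singularities being rational \cite[Thm~6]{Nam01}. It underlies the whole theory, from Kaledin's stratification \cite{Kal06} to the recent work on conical structures and hyperk\"ahler metrics \cite{XZG26, Oda26}. In examples it is often the harder part to check: for Coulomb branches \cite{Bel23} and for the affine closure of $T^*(G/U)$ \cite{Gan24} it was first a conjecture.\par
Most of these examples are cones, with a form that is homogeneous of some weight $l$. Namikawa studied such cones without the second condition in \cite{Nam13}. He showed that this condition forces $l>0$ \cite[Lem.~2.2]{Nam13}, and he proved the converse for isolated singularities. The question left by his work is whether $l>0$ suffices in general. By Flenner's extension theorem \cite{Fle88} the answer is positive when the singular locus has codimension at least 4, and by a theorem of Graf and Kov\'acs \cite{GK14} it is positive for log canonical cones. What has to be excluded is a family of non-log-canonical singularities running into the vertex.\par
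The same issue appears in contact geometry. The contact singularities of Campana and Flenner \cite{CF02} are only required to be normal, whereas the contact varieties of \'Smiech \cite{Smi22} have rational singularities by definition. For a projective variety with an ample contact line bundle, asking whether the two notions agree is a special case of Namikawa's question.

\subsection{Overview}
Our main result (Theorem~\ref{thm.main}) gives a positive answer for cones of dimension $2n$ with a faithful symplectic action of a torus of rank $r \ge n-1$. The orbits of such a torus are isotropic, so $r \le n$, and $n-r$ is called the \textit{complexity}. We assume nothing about the singularities beyond normality. We do not settle the question in complexity two or higher.\par
We first reduce the problem to the components of the singular locus of codimension two (Proposition~\ref{prop.codim}). Next we use the connectedness theorem of Koll\'ar and Shokurov to show that a normal affine symplectic surface whose Poisson bracket lowers degrees has canonical singularities (Proposition~\ref{prop.surface}). Hamiltonian reduction at a general value of the moment map links the two statements. A residue computation shows that the reduced space has the expected dimension (Proposition~\ref{prop.stable}), and in complexity one it is a surface of the kind just described (Proposition~\ref{prop.reduced}).\par
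We then apply the theorem to contact varieties (Corollary~\ref{cor.contact}). Finally, we show that it has no local analogue (Example~\ref{exa.local}) and that it fails in every positive characteristic, already in dimension four (Theorem~\ref{thm.charp}).

\subsection{Notation and conventions}
Except in Section~\ref{section.charp}, the ground field is $\C$. All forms and group actions are algebraic. The smooth and singular loci of $Y$ are denoted by $Y_{sm}$ and $Y_{sing}$. For canonical, klt and log canonical singularities we follow \cite{KM98}. If $L$ is a line bundle, then $L^\bullet$ is the complement of the zero section in the total space of $L^{-1}$, so that sections of $L^{k}$ are functions of weight $k$ on $L^\bullet$.

\section{Definition and basic properties}

\begin{defn}\label{defn.cone}
A \textit{symplectic cone} of weight $l>0$ is a pair $(Y,\omega)$, where:
\begin{enumerate}
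\item $Y = \Spec R$ for a normal, finitely generated graded domain $R = \bigoplus_{k \ge 0} R_k$ of dimension $2n \ge 2$ with $R_0 = \C$,
\item $\omega$ is a closed and nondegenerate 2-form on $Y_{sm}$, homogeneous of weight $l$.
\end{enumerate}
We say that $Y$ \textit{has symplectic singularities} if moreover $\omega$ extends to a regular form on a resolution of $Y$.
\end{defn}

The form $\omega^n$ trivializes $K_Y$. Hence all discrepancies are integers, and $Y$ is klt if and only if it is canonical. By normality $R = \cO(Y_{sm})$, so $\omega$ defines a Poisson bracket on $R$, which has degree $-l$. If $E$ is the Euler vector field of the grading, then Cartan's formula gives
\begin{displaymath}
\omega = d\lambda, \qquad \text{where } \lambda = \tfrac{1}{l}\,\iota_E\omega .
\end{displaymath}

\subsection{Reduction to codimension two}
We will use two known results. Let $Y$ be a normal variety of dimension $N$. Let $f \colon \widetilde{Y} \to Y$ be a projective resolution which is an isomorphism over $Y_{sm}$ and for which $D = f^{-1}(Y_{sing})$, taken with the reduced structure, is a simple normal crossing divisor.
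\begin{itemize}
\item If $Y$ is log canonical, then every 1-form on $Y_{sm}$ extends to a regular 1-form on $\widetilde{Y}$ (Graf--Kov\'acs \cite[Thm~1.4]{GK14}).
\item $R^qf_*\big(\Omega^p_{\widetilde{Y}}(\log D)(-D)\big) = 0$ for $p+q>N$ (Steenbrink \cite[Thm~2]{Ste85}).
\end{itemize}
The next proof follows the duality method of van Straten and Steenbrink \cite{SvS85}, see also \cite{Fle88}.

\begin{prop}\label{prop.codim}
Let $(Y,\omega)$ be a symplectic cone which is log canonical outside a closed subset of codimension at least 3. Then $Y$ has symplectic singularities.
\end{prop}
\begin{proof}
Put $\mathcal{G} = f_*\Omega^1_{\widetilde{Y}}(\log D)$ and $\mathcal{Q} = (\Omega^1_Y)^{**}/\mathcal{G}$. By the theorem of Graf and Kov\'acs, the support of $\mathcal{Q}$ has codimension at least 3. Suppose that it is nonempty. Let $y$ be one of its generic points and let $c = \dim \cO_{Y,y} \ge 3$. We have injections
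\begin{displaymath}
0 \ne \mathcal{Q}_y = H^0_y(\mathcal{Q}_y) \hookrightarrow H^1_y(\mathcal{G}_y) \hookrightarrow \mathbb{H}^1_y\big( (Rf_*\Omega^1_{\widetilde{Y}}(\log D))_y \big).
\end{displaymath}
The first one exists because $(\Omega^1_Y)^{**}$ is torsion free, and the second is an edge map of the hypercohomology spectral sequence. By Grothendieck duality and local duality, the last module is Matlis dual to the stalk at $y$ of
\begin{displaymath}
R^{c-1}f_*\big(\Omega^{2n-1}_{\widetilde{Y}}(\log D)(-D)\big).
\end{displaymath}
As $(2n-1)+(c-1)>2n$, this sheaf vanishes by Steenbrink's theorem. The contradiction shows that $\mathcal{Q} = 0$.\par
Thus $\lambda$ has logarithmic poles along $D$, and so do $\omega = d\lambda$ and $\omega^n$. In other words, $Y$ is log canonical everywhere. Applying the theorem of Graf and Kov\'acs again, we see that $\lambda$ is regular on $\widetilde{Y}$. Hence so is $\omega$.
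\end{proof}

We will test log canonicity on general fibers of morphisms, in the following standard way.

\begin{lem}\label{lem.fibers}
Let $(Y,\omega)$ be a symplectic cone and $g = (g_1,\dots,g_k) \colon Y \to \C^k$ a dominant morphism. For all $c$ in a dense open subset of $\C^k$, the scheme $Y_c = g^{-1}(c)$ has the following properties.
\begin{enumerate}
\item It is normal of pure dimension $2n-k$, the morphism $g$ is smooth along $Y_c \cap Y_{sm}$, and $Y_c \cap Y_{sing}$ has codimension at least 2 in $Y_c$. In particular, $\omega^n/(dg_1 \wedge \dots \wedge dg_k)$ generates $K_{Y_c}$.
\item Let $W$ be a component of $Y_{sing}$ which dominates $\C^k$ and at whose generic point $Y$ is not log canonical. Then $W \cap Y_c \neq \emptyset$, and $Y_c$ is not log canonical at any point of $W \cap Y_c$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from generic smoothness, the normality of the geometric generic fiber and a dimension count. For the second, choose a prime divisor $D_0 \subset \widetilde{Y}$ with $f(D_0) = W$ along which $\omega^n$ has a pole of order at least 2. For general $c$ the fiber $\widetilde{Y}_c$ is a resolution of $Y_c$ and meets $D_0$ transversally. The generator from (1) therefore has a pole of the same order along $D_0 \cap \widetilde{Y}_c$, and this divisor maps onto $W \cap Y_c$.
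\end{proof}

\subsection{Filtered Poisson surfaces}
The surfaces that we will obtain by reduction are not cones, but they keep a filtration. To control their singularities we need two more results.
\begin{itemize}
\item A Poisson bracket on a finitely generated domain over $\C$ extends to its normalization (Kaledin \cite{Kal09}).
\item Let $\Delta$ be an effective $\Q$-divisor on a normal projective variety such that $-(K+\Delta)$ is $\Q$-Cartier and ample. Then the non-klt locus of the pair is connected (Koll\'ar--Shokurov \cite[Thm~17.4]{Kol92}).
\end{itemize}

\begin{prop}\label{prop.surface}
Let $S = \Spec A$ be a normal affine surface with a Poisson bracket that is nondegenerate on $S_{sm}$. Assume that $A$ has generators $a_1,\dots,a_m$ and that there are positive integers $d_1,\dots,d_m$ with the following property: if $a_i$ is given weight $d_i$, then each $\{a_i,a_j\}$ is a linear combination of monomials in the generators of weight less than $d_i+d_j$. Then $S$ has canonical singularities.
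\end{prop}
\begin{proof}
Extend the bracket to $A[h,h^{-1}]$ so that $h$ is central, and put $\{\cdot,\cdot\}' = h^{-1}\{\cdot,\cdot\}$. By assumption, the subalgebra
\begin{displaymath}
\C[h,\, h^{d_1}a_1,\dots,h^{d_m}a_m]
\end{displaymath}
is closed under $\{\cdot,\cdot\}'$. By Kaledin's theorem so is its normalization $\widetilde{A}$, which we grade by powers of $h$. The normal projective surface $\overline{S} = \Proj \widetilde{A}$ contains $S$ as the open set $\{h \ne 0\}$. The boundary $\overline{S} \setminus S$ is the support of an effective ample Cartier divisor $H$.\par
Let $\sigma$ be the symplectic form on $S_{sm}$. We claim that it has a pole of order at least 2 along every component $\Gamma$ of the boundary. Let $\mathfrak{p} \subset \widetilde{A}$ be the height one prime corresponding to $\Gamma$, and let $s$ be a uniformizer of $V = \widetilde{A}_{\mathfrak{p}}$. Write $h = us^e$ with $u$ a unit and $e>0$. For any $x \in V$ we have
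\begin{displaymath}
0 = \frac{\{x,h\}'}{h} = \frac{\{x,u\}'}{u} + e\,\frac{\{x,s\}'}{s},
\end{displaymath}
so $\{x,s\}'/s \in V$. The expression $\{x,y\}'/xy$ turns products into sums in each variable. It follows that it lies in $V$ for all nonzero $x,y$ in the fraction field of $V$, that is $\{x,y\}/xy \in hV$. Since $V$ dominates the local ring of $\overline{S}$ at $\Gamma$, we obtain
\begin{displaymath}
\ord_\Gamma \frac{\{x,y\}}{xy} \ge 1 \qquad \text{for all nonzero } x,y \in \C(S).
\end{displaymath}
Take for $x$ a local equation of $\Gamma$, and for $y$ a function that is regular at the generic point of $\Gamma$ and nonconstant on $\Gamma$. Then $\ord_\Gamma\{x,y\} \ge 2$. As $\sigma = \pm\, dx \wedge dy/\{x,y\}$, the claim follows.\par
Thus $K_{\overline{S}} + \Delta \sim 0$, where $\Delta = -\operatorname{div}(\sigma)$ is supported on the boundary and has coefficient at least 2 along each of its components. For a small rational $\varepsilon>0$, all these coefficients remain greater than 1 in $\Delta' = \Delta - \varepsilon H$, and $-(K_{\overline{S}} + \Delta') \sim_{\Q} \varepsilon H$ is ample. The non-klt locus of $(\overline{S},\Delta')$ is the disjoint union of the nonempty boundary and the finite set of non-klt points of $S$. It is connected, so this finite set is empty. As $K_S$ is trivial, $S$ is canonical.
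\end{proof}

\section{Torus actions}

\begin{set}\label{set.torus}
Let $(Y,\omega)$ be a symplectic cone of dimension $2n$. Let $T$ be a torus of rank $r$, with Lie algebra $\ft$, that acts faithfully on $Y$ and preserves both $\omega$ and the grading. Then $T$ also preserves $\lambda$. For $\xi \in \ft$ denote by $\xi_Y$ the corresponding vector field and put $\mu_\xi = \lambda(\xi_Y) \in R_l$. These functions are $T$-invariant and satisfy $\iota_{\xi_Y}\omega = -d\mu_\xi$, so they define a moment map $\mu \colon Y \to \ft^*$. At a point of $Y_{sm}$, the differential of $\mu$ is surjective if and only if the stabilizer is finite. In particular $\mu$ is dominant.\par
We call $c \in \ft^*$ \textit{admissible} if it lies in the open set given by Lemma~\ref{lem.fibers} for $\mu$ and $\langle c,\xi \rangle \ne 0$ for every nonzero cocharacter $\xi$ of $T$. The second condition removes countably many hyperplanes, so every nonempty Zariski open subset of $\ft^*$ contains admissible values. Fix one of them, let $M$ be a connected component of $\mu^{-1}(c)$, and put $M^\circ = M \cap Y_{sm}$. Then $M$ is a normal affine $T$-variety, and $M^\circ$ is a smooth open subset whose complement has codimension at least 2. The stabilizers on $M^\circ$ are finite, and the kernel of $\omega_{|M^\circ}$ is the tangent bundle to the orbits. We denote the quotient by
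\begin{displaymath}
q \colon M \to S = \Spec \cO(M)^T.
\end{displaymath}
\end{set}

\subsection{The reduced space}
The idea of the next proof is classical. On a level set of the moment map $\lambda$ is a multiple of a connection form, as in the theorem of Duistermaat and Heckman \cite{DH82}, while a line bundle of positive degree on a complete curve has no holomorphic connection \cite{Ati57}.

\begin{prop}\label{prop.stable}
In Setting~\ref{set.torus}, every nonzero cocharacter of $T$ has a negative weight on $\cO(M)$. Consequently, $S$ is a normal variety of dimension $2n-2r$, and $q$ is a geometric quotient over a dense open subset of $S$.
\end{prop}
\begin{proof}
Suppose that a cocharacter $\xi \ne 0$ induces a grading $A = \cO(M) = \bigoplus_{k \ge 0}A_k$. Its fixed locus $F \simeq \Spec A_0$ is disjoint from $M^\circ$, so it has codimension at least 2 in $M$. Therefore the surjective projective morphism
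\begin{displaymath}
P = \Proj A = (M \setminus F)/\C^* \longrightarrow \Spec A_0
\end{displaymath}
has fibers of positive dimension. The image $B \subset P$ of $M \setminus (F \cup M^\circ)$ is closed of codimension at least 2, so it meets a general fiber in codimension at least 2. Hence that fiber contains a complete irreducible curve $C$ disjoint from $B$.\par
Let $\widetilde{C}$ be the normalization of $C$, and let $Q$ be the normalization of the preimage of $C$ in $M \setminus F$. Then $Q$ is a surface with a $\C^*$-action and an equivariant morphism to $M^\circ$. It has a surjective morphism $p \colon Q \to \widetilde{C}$ whose general fiber is an orbit. Choose $N>0$ and $a \in A_N$ that does not vanish identically on $Q$. The open set $\{a \ne 0\} \subset P$ is affine, so $a$ vanishes at some point of $C$, and thus along some curve in $Q$.\par
On $M^\circ$ the function $\lambda(\xi_Y)$ is the nonzero constant $\langle c,\xi \rangle$. The rational 1-form
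\begin{displaymath}
\frac{da}{a} - \frac{N}{\langle c,\xi \rangle}\,\lambda
\end{displaymath}
on $Q$ is therefore invariant and vanishes on the tangent spaces to the orbits. So it equals $p^*\eta$ for a rational 1-form $\eta$ on $\widetilde{C}$. Take any $z \in \widetilde{C}$ and a component $\Gamma$ of $p^{-1}(z)$, of multiplicity $e$. Since $\lambda$ is regular on $Q$, the form $p^*\eta$ has at most a logarithmic pole along $\Gamma$, with residue $\ord_\Gamma a$. It follows that $\eta$ has at most a simple pole at $z$, with residue $(\ord_\Gamma a)/e$. All residues of $\eta$ are thus nonnegative, and at least one is positive. This contradicts the residue theorem and proves the first claim.\par
Now choose nonzero generators of $\cO(M)$ that are eigenvectors of $T$, and take a point of $M^\circ$ where none of them vanishes. By the first claim, no nontrivial one-parameter subgroup has a limit at this point, so its orbit is closed by the Hilbert--Mumford criterion. Its stabilizer is finite, hence the point is stable. The remaining claims follow.
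\end{proof}

\begin{prop}\label{prop.reduced}
In Setting~\ref{set.torus} assume that $r = n-1$. Then the surface $S$ has canonical singularities, and $S_{sm}$ carries a symplectic form $\sigma$ such that $q^*\sigma = \omega_{|M}$ as rational forms.
\end{prop}
\begin{proof}
The functions $\mu_\xi$ are central in the Poisson algebra $R^T$, so
\begin{displaymath}
\cO(\mu^{-1}(c))^T = R^T/\big(\mu_\xi - \langle c,\xi \rangle : \xi \in \ft\big)
\end{displaymath}
is a Poisson algebra. The algebra $\cO(S)$ is a direct factor of it. Derivations kill idempotents, so we get a surjection of Poisson algebras $R^T \to \cO(S)$. The graded algebra $R^T$ has finitely many homogeneous generators of positive degrees, and its bracket has degree $-l<0$. The images of these generators thus satisfy the degree assumption of Proposition~\ref{prop.surface}.\par
By Proposition~\ref{prop.stable}, over a dense open subset of $S$ our construction is the usual symplectic reduction of a smooth variety. There the bracket is inverse to a 2-form $\sigma$ with $q^*\sigma = \omega_{|M}$. As the bracket is regular on $S$, the rational form $\sigma$ does not vanish along any curve in $S$.\par
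We claim that it has no poles either. Let $\Gamma \subset S$ be an irreducible curve, and let $x,y$ be coordinates at its general point with $\Gamma = \{x=0\}$. Write $\sigma = u\,x^{k}\,\frac{dx}{x} \wedge dy$ with $u$ a unit. Since $q$ is surjective, some prime divisor $\Gamma' \subset M$ dominates $\Gamma$. Let $e>0$ be the order of $q^*x$ along $\Gamma'$. The function $q^*y$ is nonconstant on $\Gamma'$, so $q^*\sigma$ has order exactly $ek-1$ along $\Gamma'$. But $\Gamma'$ meets $M^\circ$, where $\omega_{|M}$ is regular. Hence $k \ge 1$, which is our claim.\par
So $\sigma$ is regular and nowhere zero on $S_{sm}$, and Proposition~\ref{prop.surface} applies.
\end{proof}

\subsection{Cones of complexity at most one}

\begin{thm}\label{thm.main}
Let $(Y,\omega)$ be a symplectic cone of dimension $2n$. Suppose that a torus of rank at least $n-1$ acts faithfully on $Y$, preserving $\omega$ and the grading. Then $Y$ has symplectic singularities. In particular, its singularities are canonical, rational and Gorenstein.
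\end{thm}
\begin{proof}
After passing to a subtorus we are in Setting~\ref{set.torus} with $r=n-1$. Suppose that $Y$ does not have symplectic singularities. By Proposition~\ref{prop.codim}, there is a component $W$ of $Y_{sing}$ of dimension $2n-2$ at whose generic point $Y$ is not log canonical. It is $T$-stable. The stabilizer of a general point of $W$ is the kernel of the action on $W$, so there are two cases.\par
\textit{Case 1: a subtorus $T_0 \simeq \C^*$ acts trivially on $W$.} The restriction $R^{T_0} \to \cO(W)$ is then surjective. We can thus find $g_1,\dots,g_{2n-2} \in R^{T_0}$ that are algebraically independent on $W$. By Lemma~\ref{lem.fibers}, a general fiber of $g = (g_1,\dots,g_{2n-2})$ has a component $Z$ which is a normal affine surface and is not log canonical. As the fiber is general, $T_0$ acts nontrivially on $Z$. It preserves the generator $\tau = \omega^n/(dg_1 \wedge \dots \wedge dg_{2n-2})$ of $K_Z$.\par
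We now use the structure of normal affine $\C^*$-surfaces \cite{OW71, FZ03}. If $\cO(Z)^{T_0} \ne \C$, then $Z$ has only cyclic quotient singularities, which are log canonical. Otherwise $Z$ is a weighted cone. The weighted blow-up $Z' \to Z$ of its vertex has a single exceptional curve $C$, and $(Z',C)$ is locally a cyclic quotient of a smooth surface with a smooth curve. So this pair is log canonical. The curve $C$ is fixed pointwise and $T_0$ acts with a nonzero weight in the normal direction, so the invariant form $\tau$ has a pole of order exactly one along $C$. Thus $K_{Z'}+C$ is the pullback of $K_Z$, and $Z$ is again log canonical. In both situations we have a contradiction.\par
\textit{Case 2: the stabilizer of a general point of $W$ is finite.} We first show that $\mu_{|W}$ is dominant. If it were not, then at a general point $w \in W$ we would have $d\mu_\xi(T_wW) = 0$ for some $\xi \ne 0$. Every derivation of $R$ preserves the components of the singular locus \cite{Sei67}, so all Hamiltonian vector fields are tangent to $W$. Hence
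\begin{displaymath}
(\xi_Y a)(w) = \pm\{a,\mu_\xi\}(w) = 0 \qquad \text{for every } a \in R,
\end{displaymath}
which is impossible when the stabilizer of $w$ is finite.\par
We can therefore choose an admissible value $c$ and a point $w \in W \cap \mu^{-1}(c)$ with finite stabilizer. Let $M$ be the component of $\mu^{-1}(c)$ through $w$. By Lemma~\ref{lem.fibers}, it is not log canonical at $w$.\par
As the stabilizer is finite, there are $T$-eigenvectors $b_1,\dots,b_r \in \cO(M)$ that have linearly independent weights and do not vanish at $w$. On $M' = \{b_1 \cdots b_r \ne 0\} \subset M$ consider the form
\begin{displaymath}
\Theta = \omega_{|M} \wedge \frac{db_1}{b_1} \wedge \dots \wedge \frac{db_r}{b_r},
\end{displaymath}
of degree $r+2 = \dim M$. On $M' \cap M^\circ$ the forms $db_i/b_i$ restrict to a basis of the dual of the kernel of $\omega_{|M}$. So $\Theta$ has no zeros there, and it generates $K_{M'}$.\par
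By Proposition~\ref{prop.reduced} we have $\omega_{|M} = q^*\sigma$, and $\sigma$ is regular on a resolution $\widetilde{S}$ of $S$. Thus $\Theta$ is regular on any resolution of $M'$ that maps to $\widetilde{S}$ over $S$. This means that $M'$ is canonical, which contradicts the choice of $w$.\par
We have shown that $\omega$ extends to a resolution. Then so does $\omega^n$, hence $Y$ is canonical. Canonical singularities are rational and Cohen--Macaulay \cite[Thm~5.22, Thm~5.10]{KM98}, and $K_Y$ is trivial, so $Y$ is Gorenstein.
\end{proof}

\begin{cor}
If a four-dimensional symplectic cone does not have symplectic singularities, then the identity component of its group of graded symplectic automorphisms is unipotent.
\end{cor}
\begin{proof}
This group is linear algebraic, and by Theorem~\ref{thm.main} it does not contain $\C^*$.
\end{proof}

\begin{cor}\label{cor.contact}
Let $X$ be a normal projective variety of dimension $2n-1$ and $L$ an ample line bundle on $X$. Suppose that $X_{sm}$ carries an $L$-valued contact form, and that a torus of rank at least $n-1$ acts faithfully on $X$ and preserves the contact distribution. Then $X$ has rational Gorenstein singularities.
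\end{cor}
\begin{proof}
We pass to the symplectization as in \cite[Thm~2.5, Prop.~2.10]{Smi22}; the steps that we need use only normality. On $X_{sm}$ the bundle $L$ is a quotient of the tangent bundle, so the action lifts to it. The lift extends over $X$ by normality. Over $X_{sm}$, the variety $L^\bullet$ carries an invariant symplectic form $\omega$ of weight one.\par
This variety is an open subset of the normal cone $Y = \Spec \bigoplus_{k \ge 0}H^0(X,L^k)$, with complement of codimension at least 2. So $\omega$ extends to $Y_{sm}$, where it stays nondegenerate because $\omega^n$ could only vanish along a divisor. By Theorem~\ref{thm.main}, $Y$ has rational Gorenstein singularities. The same holds for $X$, since $L^\bullet \to X$ is a locally trivial $\C^*$-bundle.
\end{proof}

The proof of Theorem~\ref{thm.main} is global, as it compactifies the reduced surface. The following example shows that no local argument can replace it.

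\begin{exa}\label{exa.local}
Let $Z \subset \C^3$ be the cone over a smooth plane quartic. It is normal and not log canonical, and the Poincar\'e residue is a symplectic form on $Z_{sm}$. If the coordinates of $\C^3$ have weight $-1$, then this form has weight $1$. Give the base and fiber coordinates of $T^*\C^{n-1}$ weights $0$ and $1$. Then $Z \times T^*\C^{n-1}$ has an exact symplectic form of weight one on its smooth locus and a faithful graded symplectic action of $(\C^*)^{n-1}$. It satisfies all the assumptions of Theorem~\ref{thm.main} except the positivity of the grading, and it is not log canonical.
\end{exa}

\subsection{A counterexample in positive characteristic}\label{section.charp}
Definition~\ref{defn.cone} makes sense over any algebraically closed field. In characteristic $p$, however, positive integers can add up to zero, so the residue argument of Proposition~\ref{prop.stable} breaks down. The theorem itself fails as well.

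\begin{thm}\label{thm.charp}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $C$ be a smooth projective curve of genus at least 2 over $k$, with canonical bundle $K$, and put $U = T^*(K^\bullet)$. Then $R = \cO(U)$ is finitely generated, and $Y = \Spec R$ is a four-dimensional symplectic cone of weight one. It has a faithful action of $\mathbb{G}_m$ preserving the form and the grading, but it is not log canonical.
\end{thm}
\begin{proof}
Let $0 \to \cO_C \to \mathcal{A} \to K^{-1} \to 0$ be the Atiyah sequence of $K$, so that
\begin{displaymath}
R = \bigoplus_{m \in \Z,\ d \ge 0} R_{m,d}, \qquad R_{m,d} = H^0(C,\Sym^d\mathcal{A} \otimes K^m).
\end{displaymath}
A local \'etale coordinate $x$ on $C$ and a local generator $t$ of $K$ give coordinates $x,t,y,\mu$ on $U$, in which the canonical symplectic form is
\begin{displaymath}
\omega = dy \wedge dx + d\mu \wedge \frac{dt}{t}.
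\end{displaymath}
Here $t$ is invertible, and $\mu \in R_{0,1}$ is the global function given by $\cO_C \subset \mathcal{A}$. A change of $x$ and $t$ replaces $y$ by $\alpha y+\beta\mu$, for local functions $\alpha,\beta$ on $C$ with $\alpha$ invertible. So the degree in $y$ of a function on $U$ is well defined. If an element of $R_{m,d}$ has degree $j$ in $y$, then its leading coefficient is a nonzero section of $K^{m-j}$. Therefore
\begin{equation}\label{eqtn.degree}
0 \le j \le m.
\end{equation}\par
We now prove finite generation. Let $F$ be the absolute Frobenius of $C$. The sequence $0 \to \cO_C \to F^*\mathcal{A} \to K^{-p} \to 0$ splits, because $H^1(C,K^p) = 0$. Composing a splitting with the $p$-th power map $F^*\mathcal{A} \to \Sym^p\mathcal{A}$ gives an element $\nu \in R_{p,p}$. Locally $\nu = t^p(y^p+\gamma\mu^p)$, if we take $t=dx$, where $\gamma$ is a function on $C$. Division with remainder by $\nu$ in the variable $y$ is unique, so it is compatible with changes of coordinates. Hence
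\begin{displaymath}
R = \bigoplus_{i \ge 0}\nu^iN,
\end{displaymath}
where $N \subset R$ consists of the functions of degree less than $p$ in $y$. Let $B = \bigoplus_m H^0(C,K^m)$, which is a finitely generated algebra. The degree in $y$ gives a finite filtration of the $B[\mu]$-module $N$, and taking leading coefficients embeds each graded piece in $B[\mu]$. So $R$ is a finite module over $B[\mu,\nu]$, and it is finitely generated.\par
The variety $U$ is smooth, and it is quasi-affine because $K$ is ample. Thus $Y$ is normal and contains $U$ as an open subset. As $\cO(U) = \cO(Y)$, the complement has codimension at least 2, so $\omega$ extends to a symplectic form on $Y_{sm}$. Give $R_{m,d}$ the degree $m+d$. By (\ref{eqtn.degree}) this grading is nonnegative with $R_0 = k$, and $\omega$ has weight one. The index $m$ defines a faithful action of $\mathbb{G}_m$ that preserves $\omega$ and the grading.\par
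Finally, put $u = ty$. By (\ref{eqtn.degree}), every element of $R$ is locally on $C$ a polynomial in $t,u,\mu$. So for a nonempty open subset $C^\circ \subset C$ we obtain a birational morphism $C^\circ \times \mathbb{A}^3_{t,u,\mu} \to Y$. It pulls back the generator $dy \wedge dx \wedge d\mu \wedge dt/t$ of $K_Y$ to
\begin{displaymath}
t^{-2}\,du \wedge dx \wedge d\mu \wedge dt.
\end{displaymath}
The divisor $\{t=0\}$ thus has discrepancy $-2$ over $Y$, and $Y$ is not log canonical.
\end{proof}

\begin{rmk}
The characteristic was used only to prove finite generation. By Theorem~\ref{thm.main}, the same ring over $\C$ is therefore not finitely generated. This agrees with the classical results of Bernstein, Gelfand and Gelfand \cite{BGG72} and of Vigu\'e \cite{Vig74} on differential operators on cones over curves.
\end{rmk}

\begin{thebibliography}{XZG26}

\bibitem[Ati57]{Ati57} M.~F. Atiyah, \textit{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. 85 (1957), 181--207.

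\bibitem[Bea00]{Bea00} A.~Beauville, \textit{Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

\bibitem[Bel23]{Bel23} G.~Bellamy, \textit{Coulomb branches have symplectic singularities}, Lett. Math. Phys. 113 (2023).

\bibitem[BGG72]{BGG72} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \textit{Differential operators on a cubic cone}, Russian Math. Surveys 27 (1972), 169--174.

\bibitem[CF02]{CF02} F.~Campana and H.~Flenner, \textit{Contact singularities}, Manuscripta Math. 108 (2002), 529--541.

\bibitem[DH82]{DH82} J.~J. Duistermaat and G.~J. Heckman, \textit{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982), 259--268.

\bibitem[Fle88]{Fle88} H.~Flenner, \textit{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988), 317--326.

\bibitem[FZ03]{FZ03} H.~Flenner and M.~Zaidenberg, \textit{Normal affine surfaces with $\C^*$-actions}, Osaka J. Math. 40 (2003), 981--1009.

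\bibitem[Gan24]{Gan24} T.~Gannon, \textit{Proof of the Ginzburg--Kazhdan conjecture}, Adv. Math. 448 (2024).

\bibitem[GK14]{GK14} P.~Graf and S.~J. Kov\'acs, \textit{An optimal extension theorem for 1-forms and the Lipman--Zariski conjecture}, Doc. Math. 19 (2014), 815--830.

\bibitem[Kal06]{Kal06} D.~Kaledin, \textit{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006), 135--156.

\bibitem[Kal09]{Kal09} D.~Kaledin, \textit{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. 264 (2009), 70--73.

\bibitem[Kol92]{Kol92} J.~Koll\'ar et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Nam01]{Nam01} Y.~Namikawa, \textit{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001), 123--147.

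\bibitem[Nam13]{Nam13} Y.~Namikawa, \textit{Equivalence of symplectic singularities}, Kyoto J. Math. 53 (2013), 483--514.

\bibitem[Oda26]{Oda26} Y.~Odaka, \textit{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510.

\bibitem[OW71]{OW71} P.~Orlik and P.~Wagreich, \textit{Isolated singularities of algebraic surfaces with $\C^*$ action}, Ann. of Math. 93 (1971), 205--228.

\bibitem[Sei67]{Sei67} A.~Seidenberg, \textit{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem[Smi22]{Smi22} R.~\'Smiech, \textit{Singular contact varieties}, arXiv preprint, 2022.

\bibitem[Ste85]{Ste85} J.~H.~M. Steenbrink, \textit{Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985), 330--341.

\bibitem[SvS85]{SvS85} D.~van Straten and J.~H.~M. Steenbrink, \textit{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg 55 (1985), 97--110.

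\bibitem[Vig74]{Vig74} J.-P. Vigu\'e, \textit{Op\'erateurs diff\'erentiels sur les c\^ones normaux de dimension 2}, C. R. Acad. Sci. Paris S\'er. A 278 (1974), 1047--1050.

\bibitem[XZG26]{XZG26} C.~Xu, Z.~Zhuang and H.~Guenancia, \textit{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, arXiv:2606.02401.

\end{thebibliography}
\end{document}
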